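\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\mr}{minrec}
\DeclareMathOperator{\mi}{mininf}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\inn}{in}

\begin{document}
\title{Feedback arc sets of regular digraphs and polynomial inapproximability of the minimum recurrent configuration problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perrot and Pham proved that the minimum feedback arc set problem (MINFAS) and the minimum recurrent configuration problem of the Chip-firing game (MINREC) are NP-hard on Eulerian digraphs. We prove that on general digraphs MINREC is NP-hard to approximate within $n^{1/4-\varepsilon}$, for every $\varepsilon>0$. This holds even for simple digraphs of maximum degree three that become acyclic when one arc is deleted. It follows that the least number of chips in an infinite game is NP-hard to approximate within $n^{1/6-\varepsilon}$. On Eulerian digraphs, even $2$-regular ones, both MINFAS and MINREC are equivalent for approximation to the unrestricted MINFAS problem, which has a polylogarithmic approximation.

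\medskip\noindent\textbf{Keywords.} Chip-firing game, Sandpile model, recurrent configuration, feedback arc set, Eulerian digraph, hardness of approximation.
\end{abstract}

\section{Introduction}

The \emph{minimum feedback arc set} (MINFAS) problem asks for the least number $\fas(G)$ of arcs that meet every cycle of a digraph $G$. On $n$ vertices it can be approximated within $O(\log n\log\log n)$ \cite{Sey95,ENSS98}. A recent preprint \cite{OAI26} proves that the equivalent feedback vertex set problem is NP-hard to approximate within any constant. Perrot and Pham \cite{PP15} showed that computing $\fas(G)$ remains NP-hard on simple Eulerian digraphs. Their reduction adds a large term to the optimum, so it does not preserve approximation ratios.

In the Chip-firing game on a digraph \cite{BL92}, a vertex that holds enough chips may send one along each out-going arc. When the digraph has a sink, the stable configurations that keep reappearing as chips are added are called \emph{recurrent} \cite{HLMPPW08}. The \emph{minimum recurrent configuration} (MINREC) problem asks for the least number of chips in such a configuration. The main theorem of \cite{PP15} is that MINREC is NP-hard, already on Eulerian digraphs. Without a sink the corresponding question, raised by Bj\"orner and Lov\'asz \cite{BL92}, asks for the least number of chips in an infinite game. Kiss and T\'othm\'er\'esz \cite{KT15} proved it NP-hard, and Dubussy and Michalski \cite{DM26} gave formulas for it on strongly connected digraphs.

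Both hardness proofs go through feedback arc sets of Eulerian digraphs. Together with \cite{OAI26}, the one in \cite{PP15} excludes every constant ratio for MINREC, but no proof of this kind can go beyond $O(\log n\log\log n)$ unless $\mathrm{P}=\mathrm{NP}$. We show that MINREC is much harder than MINFAS. It is NP-hard to approximate within $n^{1/4-\varepsilon}$ on simple digraphs of maximum degree three with $\fas(G)=1$ (Theorem~\ref{main}). The ratio $n$ is trivial on these digraphs, so the best ratio is $n^{\Theta(1)}$ unless $\mathrm{P}=\mathrm{NP}$. We do not determine the exponent. We also obtain the factor $n^{1/6-\varepsilon}$ for the problem of Bj\"orner and Lov\'asz (Theorem~\ref{infinite}).

The closest inapproximability result for chip-firing is due to B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT22}. They obtain the factor $2^{\log^{1-\varepsilon}n}$ for the number of chips that must be \emph{added to a given configuration} to make the game infinite. The given chips are free, and they set the thresholds of the gadgets. In MINREC every chip is paid for, and an approximate solution can afford many copies of any chips that set thresholds. Our main construction therefore simulates a monotone circuit in a way that survives such scaling. A long sequence of these simulations then accumulates rounding errors into a polynomial gap.

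There are two main sections. Section 2 gives an approximation-preserving reduction from MINFAS to its restriction to $2$-regular digraphs. Section 3 relates recurrent configurations to monotone circuits and proves the results on the Chip-firing game.

\section{Feedback arc sets on regular Eulerian digraphs}

Digraphs have no loops, and they have no parallel arcs unless they are called multi-digraphs. The \emph{degree} of a vertex is the sum of its in-degree and out-degree. A digraph is \emph{Eulerian} if it is connected and these two numbers agree at every vertex. It is \emph{$2$-regular} if they are all equal to $2$. To approximate a quantity $z$ within $\alpha$ is to compute a number in $[z,\alpha z]$.

We begin with a standard degree reduction; see \cite{BCX26} for a related one.

\begin{lem}\label{fasdegree}
From a strongly connected digraph $H$ with at least two vertices one can construct in polynomial time a strongly connected digraph $H'$ without $2$-cycles such that $\fas(H')=\fas(H)$, all in-degrees and out-degrees lie in $\{1,2\}$, and some out-degree is $1$.
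\end{lem}

\begin{proof}
For every arc $e$ of $H$ create an arc $(e^-,e^+)$. Attach to $e^+$ a binary out-tree with one leaf for each arc that leaves the head of $e$. Attach to $e^-$ a binary in-tree with one leaf for each arc that enters the tail of $e$. Whenever the head of $e$ is the tail of $f$, add an arc between the two corresponding leaves, directed from the tree of $e^+$ to the tree of $f^-$.

For every arc of $H'$ there is an $e$ such that all cycles through that arc contain $(e^-,e^+)$. Hence some minimum feedback arc set consists of arcs $(e^-,e^+)$. Such a set meets all cycles of $H'$ exactly when the corresponding arcs meet all cycles of $H$.
\end{proof}

In \cite{PP15} the degrees are balanced through one new vertex. We instead pass the imbalance around a ring of copies, so that it is paid for only once.

\begin{lem}\label{fasring}
Let $H'$ be as above, with $n'$ vertices, and let $T\ge3$. There is a $2$-regular Eulerian digraph $G$ with $Tn'$ vertices and no $2$-cycles such that
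\[T\fas(H')\le \fas(G)\le T\fas(H')+n'.\]
\end{lem}

\begin{proof}
The digraph $H'$ has $2n'-|E(H')|>0$ vertices of out-degree $1$, and equally many of in-degree $1$. Take copies $H_1,\dots,H_T$, indexed modulo $T$. Add a perfect matching from the vertices of out-degree $1$ in $H_i$ to those of in-degree $1$ in $H_{i+1}$. The copies are disjoint, which gives the lower bound. For the upper bound, delete a minimum feedback arc set in each copy, together with the matching from $H_T$ to $H_1$.
\end{proof}

\begin{theo}\label{euler}
Let $\alpha$ be nondecreasing. If MINFAS has a polynomial-time $\alpha(n)$-approximation on $2$-regular Eulerian digraphs without $2$-cycles, then it has a polynomial-time $(1+1/n)\,\alpha(n^{O(1)})$-approximation on all digraphs.
\end{theo}

\begin{proof}
The optimum is additive over strong components. Apply Lemmas~\ref{fasdegree} and~\ref{fasring} with $T=3nn'$ to each nontrivial component $H$. Since $\fas(H)\ge1$, we have $\fas(H)\le \fas(G)/T\le(1+1/n)\fas(H)$.
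\end{proof}

In particular, the hardness of every constant ratio \cite{OAI26} carries over to these digraphs.

\section{Inapproximability of the minimum recurrent configuration problem}

\subsection{Chip-firing game}

Let $G=(V,E)$ be a multi-digraph with a \emph{global sink} $s$, that is, a vertex of out-degree $0$ reachable from every vertex. Write $d(v)$ for the out-degree of $v$ and $a(u,v)$ for the number of arcs from $u$ to $v$. All vectors are indexed by $V\setminus\{s\}$. For a vector $\sigma$ put
\[\inn_\sigma(v)=\sum_u a(u,v)\sigma(u),\qquad (\sigma\Delta)(v)=d(v)\sigma(v)-\inn_\sigma(v).\]
The matrix $\Delta$ is the reduced Laplacian, and it is invertible.

A \emph{configuration} is a nonnegative integer vector $c$, and $|c|$ is its number of chips. A vertex $v\neq s$ with $c(v)\ge d(v)$ may \emph{fire}, sending one chip along each out-going arc. Chips that reach $s$ disappear. A configuration is \emph{stable} if no vertex may fire. Every maximal sequence of firings from $c$ ends in the same stable configuration $c^\circ$ \cite{BL92}. We call $c$ \emph{recurrent} if for every configuration $e$ there is a configuration $e'$ with $(e+e')^\circ=c$. The least number of chips of a recurrent configuration is denoted by $\mr(G)$.

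We use two standard facts \cite{HLMPPW08}. If $c\ge d$ coordinatewise, then $c^\circ$ is recurrent. Each class of integer vectors modulo the row lattice of $\Delta$ contains exactly one recurrent configuration.

\begin{defi}
A \emph{witness} against a configuration $c$ is a nonzero vector $\sigma$ of nonnegative integers such that
\begin{equation}\label{wit}
\inn_\sigma(v)-c(v)>d(v)\,(\sigma(v)-1)\qquad\text{whenever }\sigma(v)>0.
\end{equation}
\end{defi}

Condition \eqref{wit} says that every $\sigma(v)$ is at most
\begin{equation}\label{eval}
\max\left\{0,\left\lceil \frac{\inn_\sigma(v)-c(v)}{d(v)}\right\rceil\right\}.
\end{equation}
To \emph{evaluate} a vertex whose in-neighbors already have values is to give it the value \eqref{eval}. This value is nondecreasing in the values of the in-neighbors.

The next lemma is a form of the recurrence criterion that goes back to Speer \cite{Spe93}. We prove it because we need it for configurations that are not stable.

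\begin{lem}\label{criterion}
A recurrent configuration has no witness. If a configuration $c$ has no witness, then $\mr(G)\le|c|$.
\end{lem}

\begin{proof}
Let $c$ be recurrent, and let $\sigma\ne0$ be a nonnegative integer vector. Then $c$ is the stabilization of a configuration with at least $d(v)\sigma(v)$ chips on each $v$, and during this stabilization each $v$ fires at least $\sigma(v)$ times. Consider the first moment at which some $v$ has only $\sigma(v)-1$ firings left. Then $\sigma(v)>0$, and every other vertex $u$ has at least $\sigma(u)$ firings left. Thus $c(v)\ge \inn_\sigma(v)-d(v)(\sigma(v)-1)$, and $\sigma$ is not a witness.

Now let $c$ have no witness. Choose an integer vector $\tau$ with $\tau\Delta\ge d$. The configuration $c'=(c+\tau\Delta)^\circ$ is recurrent and equals $c+\xi\Delta$ for an integer vector $\xi$. Since $c'$ is stable, the positive part of $\xi$ satisfies \eqref{wit}, so it must be zero. Therefore $|c'|=|c|+\sum_v\xi(v)a(v,s)\le|c|$.
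\end{proof}

The zero configuration has a witness exactly when $G$ has a cycle. So $\mr(G)=0$ if $G$ is acyclic, and otherwise $1\le\mr(G)\le\sum_{v\ne s}(d(v)-1)$. This gives the trivial ratio $n$ in maximum degree three.

\subsection{Digraphs of maximum degree three}

A multi-digraph with out-degrees at most $2$ can be \emph{normalized} as follows. Subdivide every arc. Then merge the arcs entering each old vertex into a single arc, using a binary in-tree of new vertices. The result is a simple digraph of linear size, with maximum degree three and with in-degrees and out-degrees at most $2$. The new vertices have out-degree $1$. They are empty in every stable configuration, and firing them as soon as possible reproduces the original game. Hence normalization changes neither $\mr$ nor the least number of chips in an infinite game.

\begin{lem}\label{degree}
Let $H$ be a multi-digraph with a global sink, in which every other vertex has an out-degree in $\{2,4,8,\dots\}$. In time polynomial in $|E(H)|$ one can construct a normalized digraph $G$ with a global sink and $O(|E(H)|)$ vertices such that
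\[\tfrac12\mr(H)\le\mr(G)\le\mr(H).\]
If one vertex meets all cycles of $H$, then one arc meets all cycles of $G$.
\end{lem}

\begin{proof}
Replace each vertex $v$ of out-degree $d=2^j$ by two complete binary out-trees $T_v$ and $T'_v$. Each tree has $d-1$ vertices, all of out-degree $2$, and $d$ \emph{exit} arcs leaving its bottom vertices. The arcs that entered $v$ now enter the root of $T_v$. All exits of $T_v$ enter the root of $T'_v$, and the exits of $T'_v$ are the arcs that left $v$. Call this multi-digraph $G_0$, and let $G$ be its normalization. In $G$ only one arc enters the root of $T_v$, which proves the last assertion. It remains to compare $H$ with $G_0$.

Let $c'$ be a configuration on $G_0$ with values in $\{0,1\}$. Suppose that the root of one of the trees has $\inn=I\ge0$, and evaluate the tree. If $u_0,\dots,u_{j-1}$ is the path from the root to the tail of an exit $e$, then $u_{j-1}$ gets the value
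\begin{equation}\label{tree}
\left\lceil \frac{I-w_e}{d}\right\rceil,\qquad w_e=\sum_{i<j}2^ic'(u_i)\le d-1 .
\end{equation}
The average of $w_e$ over the exits is the number of chips in the tree.

Let $c$ be recurrent on $H$. Put a chip on every vertex of depth $i$ in $T_v$ whenever $2^i$ occurs in the binary expansion of $c(v)$, and leave $T'_v$ empty. This uses $|c|$ chips and gives $w_e=c(v)$ for all exits of $T_v$. Suppose that $\sigma'$ is a witness against this configuration, and let $\sigma(v)$ be its largest value at the bottom of $T'_v$. Then $\sigma\neq0$, because these bottom vertices meet all cycles of $G_0$. Two applications of \eqref{tree} give $\sigma(v)\le\lceil(\inn_\sigma(v)-c(v))/d(v)\rceil$. So $\sigma$ is a witness against $c$, which is impossible. Lemma~\ref{criterion} gives the upper bound.

Conversely, let $c'$ be recurrent on $G_0$. Let $k_v$ be the number of chips in $T_v$, and let $p_v$ be the number of arcs entering the root of $T_v$ whose tail holds a chip. Put $c(v)=2k_v+p_v$, so that $|c|\le2|c'|$. It suffices to show that $c$ has no witness.

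Suppose that $\sigma$ is one. Give each bottom vertex $u$ of $T'_v$ the value $\max\{0,\sigma(v)-c'(u)\}$, and evaluate all other vertices. Fix $v$ with $\sigma(v)>0$, and let $d=d(v)$. At the root of $T_v$ we have
\[I\ge\inn_\sigma(v)-p_v>d(\sigma(v)-1)+2k_v,\]
so this root has a positive value. More than half of the exits of $T_v$ have $w_e\le2k_v$. By \eqref{tree} their tails have value at least $\sigma(v)$, and the tails of the other exits have value at least $\sigma(v)-1$. Hence the root of $T'_v$ has $\inn>d(\sigma(v)-1)+d/2$. An exit of $T'_v$ whose tail holds no chip has $w_e<d/2$. By \eqref{tree} again, the values assigned at the bottom of $T'_v$ do not exceed \eqref{eval}. We have obtained a witness against $c'$, a contradiction.
\end{proof}

\subsection{Monotone circuits with prices}

\begin{defi}
A \emph{priced circuit} $C$ is a circuit of AND and OR gates with at most two arguments each, in which every node $g$, input or gate, has a positive integer price $\mu_g$. Its output node $o$ is not an argument of any gate. A set $R$ of nodes is \emph{accepting} if $o$ is true when the nodes of $R$ are forced to be true and the inputs outside $R$ are false. We write $\opt(C)$ for the least price of an accepting set, and $\mu(C)$ for the total price of all nodes.
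\end{defi}

We need a hard gap for $\opt(C)$ that is almost as large as $\mu(C)$. This variant of the minimum monotone satisfying assignment problem \cite{ABMP01,DS04} is only a tool here, and we claim no priority for the next lemma. Encoding an assignment by its neighborhood in a pseudorandom graph follows Umans \cite{Uma99}. Hashing was used for monotone circuits by Marx \cite{Mar13}, and composing a circuit with itself is the self-improvement of \cite{ABMP01}.

The proof uses the following theorem of Guruswami, Umans and Vadhan \cite[Theorem 3.3]{GUV09}. Let $Q\in\mathbb F_q[Y]$ be irreducible of degree $N$, and let $h,m$ be positive integers. For $y\in\mathbb F_q$ and $f\in\mathbb F_q[Y]$ of degree less than $N$, put
\[\Gamma_y(f)=\big((f^{h^i}\bmod Q)(y)\big)_{0\le i<m}\in\mathbb F_q^m .\]
Then every set $S$ of at most $h^m$ such polynomials satisfies
\begin{equation}\label{guv}
\big|\{(y,\Gamma_y(f)):y\in\mathbb F_q,\ f\in S\}\big|\ge\big(q-(N-1)(h-1)m\big)\,|S| .
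\end{equation}

\begin{lem}\label{circuit}
Fix $\varepsilon>0$ and $K_0$. Given a priced circuit $C$ and positive integers $K\ge K_0$ and $k\le K^\varepsilon$, written in unary, with $\mu(C)\le K^{1+\varepsilon}$, it is NP-hard to distinguish $\opt(C)\le k$ from $\opt(C)\ge Kk$.
\end{lem}

\begin{proof}
We reduce from positive 1-in-3-SAT \cite{Sch78}. An instance is a set of triples in $\{1,\dots,N\}$, and a solution is a string $w\in\{0,1\}^N$ with exactly one $1$ in each triple. Fix a large integer $m$. By padding, we may assume that $N$ is large in terms of $m$.

Let $h$ and $q$ be the least powers of two with $h\ge N^m$ and $q\ge2Nmh$. A polynomial $Q$ as above can be found in deterministic polynomial time \cite{Sho90}. Put
\[k_0=Nq,\qquad k_1=qh^m/2,\qquad b=Nq^{m+1}\ge k_1 .\]
We first construct an ordinary monotone circuit $C_0$ with at most $b$ inputs. It accepts some set of at most $k_0$ inputs if there is a solution, and no set of fewer than $k_1$ inputs otherwise.

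\emph{The circuit $C_0$.} A \emph{test} is a sequence $\theta=(\theta_1,\dots,\theta_N)$ in a finite Abelian group. For a binary string $w$ of length $i\le N$, put $\theta(w)=\sum_{j\le i}w_j\theta_j$. We use two kinds of tests. The test of a triple is its indicator vector over $\mathbb Z_4$. For $y\in\mathbb F_q$, the test $\theta^y$ is given by $\theta^y(w)=\Gamma_y(\sum_jw_jY^{j-1})$. This is a test because $h$ is a power of the characteristic, so $\Gamma_y$ is additive.

Choose a prime $p$ between $2N^2h^{2m}$ and $4N^2h^{2m}$. For $r\in\mathbb F_p$, define the fingerprint $\phi_r(w)=\sum_jw_jr^{j-1}\in\mathbb F_p$.

The inputs are $X_{i,y,\beta}$, for $1\le i\le N$, $y\in\mathbb F_q$ and $\beta\in\mathbb F_q^m$. Let $r,\alpha\in\mathbb F_p$, let $\theta$ be one of our tests, and let $\beta$ lie in its group. Let $Z^r_0(\alpha,\theta,\beta)$ be the constant that is true exactly when $\alpha=0$ and $\beta=0$. For $i\ge1$ define
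\begin{align*}
U^r_i(\alpha,\theta,\beta)&=Z^r_{i-1}(\alpha,\theta,\beta)\vee Z^r_{i-1}(\alpha-r^{i-1},\theta,\beta-\theta_i),\\
Z^r_i(\alpha,\theta,\beta)&=U^r_i(\alpha,\theta,\beta)\wedge\bigwedge_{y\in\mathbb F_q}\ \bigvee_{\beta'\in\mathbb F_q^m}\big(X_{i,y,\beta'}\wedge U^r_i(\alpha,\theta^y,\beta')\big).
\end{align*}
The output is $\bigwedge_r\bigvee_\alpha\bigwedge_\theta Z^r_N(\alpha,\theta,1)$, where $\theta$ ranges over the tests of the triples.

Suppose that $w$ is a solution, and let $w^i$ be its prefix of length $i$. Make the $k_0$ inputs $X_{i,y,\theta^y(w^i)}$ true. By induction on $i$, all the nodes $Z^r_i(\phi_r(w^i),\theta,\theta(w^i))$ are true. So the output is true.

Conversely, suppose that a set $R$ of fewer than $k_1$ inputs is accepted. Let $L_0$ consist of the empty string. Let $M_i$ be the set of one-bit extensions of the strings in $L_{i-1}$, and put
\[L_i=\{w\in M_i: X_{i,y,\theta^y(w)}\in R\text{ for all }y\}.\]
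By \eqref{guv}, any $h^m$ strings of $L_i$ would require at least $k_1$ elements of $R$. Hence $|L_i|<h^m$ and $|M_i|\le2h^m$. Two distinct strings of equal length have the same fingerprint for fewer than $N$ values of $r$. Since $N^2\binom{2h^m}{2}<p$, we can fix $r$ such that $\phi_r$ is injective on each $M_i$.

We claim that if $Z_i^r(\alpha,\theta,\beta)$ is true, then some $w\in L_i$ has $\phi_r(w)=\alpha$ and $\theta(w)=\beta$. This is clear for $i=0$. For $i\ge1$, the induction hypothesis shows that every true node $U_i^r$ has such a string in $M_i$. By injectivity, that string $w$ depends only on $\alpha$. The conjunction over $y$ then shows that $w\in L_i$, which proves the claim. Applied to the output, the claim and injectivity give a single string with $\theta(w)=1$ for every triple. This string is a solution.

Eliminate the constants, split the large gates into binary ones, and discard the nodes that do not lead to the output. If the output becomes constant, then it is false and there is no solution; in that case take for $C_0$ the conjunction of $k_1$ inputs. The circuit $C_0$ has $N^{O(m^2)}$ nodes.

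\emph{Composition.} Let $C^{(0)}$ be a single input of price $1$. To form $C^{(i)}$, give the gates of $C_0$ the price $k_1^i$ and replace its inputs by disjoint copies of $C^{(i-1)}$. If there is a solution, then $\opt(C^{(i)})\le k_0^i$. Otherwise an accepting set either contains a gate of the top circuit or is accepting in at least $k_1$ of the copies, so $\opt(C^{(i)})\ge k_1^i$.

Take $C=C^{(m)}$, $k=k_0^m$ and $K=\lfloor(k_1/k_0)^m\rfloor$. Then
\[K=\Theta(N^{m^3-m}),\qquad k=N^{O(m^2)},\qquad \mu(C)\le(m+1)\,|C_0|\,b^m=N^{m^3+O(m^2)},\]
where the constants in the exponents are absolute. The required bounds hold once $m$ is large in terms of $\varepsilon$.
\end{proof}

\subsection{Recurrent configurations and accepting sets}

Fix a priced circuit $C$ and integers $K\ge2$ and $k\ge1$. We construct a multi-digraph $H$ made of $K$ stages in series. A witness enters each stage with some value $x$. If the chips in the stage pay for an accepting set, the value $1$ remains $1$. If they are too few to do so, any value $x$ with $1\le x\le K$ can grow to $x+1$. At the end, a number of chips proportional to the final value is needed to stop the witness.

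\paragraph{Parameters.} Put $B=4K$ and $\lambda=4K^2k$. For a node $g\ne o$, let $\nu_g$ be the sum of $\mu_g$ and the prices of the gates that have $g$ as an argument. Let $d_g$ be the least power of two with $d_g\ge32Kk\nu_g$. Put
\[A=\sum_{g\ne o}d_g+2B\mu(C),\]
and let $d_o$ and $D$ be the least powers of two such that
\begin{equation}\label{param}
d_o\ge32Kk\mu_o+2A+K^2k,\qquad D\ge16K\sum_g d_g .
\end{equation}

\paragraph{The multi-digraph $H$.} There are a sink $s$ and vertices $v_0,\dots,v_K$ of out-degree $D$. Stage $t$, for $1\le t\le K$, lies between $v_{t-1}$ and $v_t$. For each node $g$ it has its own \emph{chain} of vertices $g_1,\dots,g_B$, all of out-degree $d_g$.

Write each gate as $(u\vee u')\wedge(w\vee w')$, repeating arguments as needed. The \emph{pair} of $g_j$ is $(u,u')$ for $j\le2K$, and $(w,w')$ for $j>2K$. The following arcs enter $g_j$:
\begin{itemize}
\item $d_g-\mu_g$ arcs from $g_{j-1}$, if $j>1$;
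\item if $g$ is an input, $d_g+j\mu_g$ arcs from $v_{t-1}$;
\item if $g$ is a gate, $d_g-(2B+2-j)\mu_g$ arcs from $v_{t-1}$, and, for each of the two entries of the pair of $g_j$, a further $\mu_g$ arcs from the last vertex of the chain of that entry.
\end{itemize}
The vertex $v_{t-1}$ sends $A$ arcs to $s$. All remaining out-going arcs of $v_{t-1}$ and of the chain vertices of stage $t$ go to $v_t$. Finally, $v_K$ sends $\lambda$ arcs to $v_0$ and its other arcs to $s$.

These multiplicities are nonnegative because $d_g\ge32K\mu_g$. They also fit within the stated out-degrees. For $g\neq o$, at most $2B\nu_g<d_g$ arcs go from $g_B$ to other chains. At most $A+2B\sum_gd_g<D$ arcs go from $v_{t-1}$ to the sink and the chains. Also $\lambda<D$.

The vertex $s$ is a global sink, and $H$ has cycles, all of which contain $v_0$. Since $\sum_{g\neq o}\nu_g\le3\mu(C)$, we have $\sum_gd_g=O(Kk(\mu(C)+K))$. Hence
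\begin{equation}\label{size}
|V(H)|=O\big(K^2\mu(C)\big),\qquad |E(H)|=O\big(K^3k(\mu(C)+K)\big).
\end{equation}

\paragraph{Evaluating a stage.} Fix a configuration $c$, set $\sigma(v_{t-1})=x\ge0$, and evaluate the chains of stage $t$ in topological order. Define the \emph{excesses}
\[e_0(g)=0,\qquad e_j(g)=\sigma(g_j)-jx,\qquad e(g)=e_B(g).\]
Put $\ell_j(g)=x$ if $g$ is an input, and $\ell_j(g)=e(u)+e(u')-x$ if $g_j$ has the pair $(u,u')$. We omit $g$ when it is clear. The multiplicities were chosen so that
\[\inn_\sigma(g_j)=d_g\,(jx+e_{j-1})+\mu_g\,(\ell_j-e_{j-1}).\]
Consequently
\begin{equation}\label{step}
e_j=\max\left\{-jx,\ e_{j-1}+\left\lceil\frac{\mu_g(\ell_j-e_{j-1})-c(g_j)}{d_g}\right\rceil\right\}.
\end{equation}
Since $\mu_g\le d_g$, induction gives $e_j\le x$ and $\ell_j\le x$ throughout the stage.

Call $d(v)\sigma(v)-\inn_\sigma(v)$ the \emph{gain} of an evaluated vertex $v$. It is at least $-c(v)$ and less than $d(v)$. The total gain of the chain of $g$ is
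\begin{equation}\label{gain}
\Phi_g=d_g\,e(g)-\mu_g\sum_{j=1}^B(\ell_j-e_{j-1}).
\end{equation}
Apart from the $A$ arcs to the sink, all arcs that leave $v_{t-1}$ or a chain of the stage end in such a chain or at $v_t$. Therefore
\begin{equation}\label{flow}
\inn_\sigma(v_t)=(D-A)x+\sum_g\Phi_g .
\end{equation}

\begin{lem}\label{yes}
If $\opt(C)\le k$, then $\mr(H)\le8K^2k$.
\end{lem}

\begin{proof}
Let $R$ be an accepting set of price at most $k$. In every stage and for every $g\in R$, put $\mu_g$ chips on each vertex of the chain of $g$. Put $\lambda$ chips on $v_0$. This configuration $c$ has at most $KBk+\lambda=8K^2k$ chips. By Lemma~\ref{criterion}, it suffices to show that it has no witness.

Evaluate a stage with $x=1$. By induction, all excesses lie in $\{0,1\}$. Indeed, the numerator in \eqref{step} is then at least $-3\mu_g>-d_g$, so the excess never decreases along a chain.

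Next, $e(g)=0$ for every node that is true under $R$. If $g\in R$, the chips make every numerator nonpositive. If $g$ is a true gate outside $R$, each of its pairs contains a true node, so $\ell_j\le0$ by induction. In particular $e(o)=0$. By \eqref{gain} we have $\Phi_g\le d_ge(g)+2B\mu_g$, and so $\sum_g\Phi_g\le A$. By \eqref{flow}, $v_t$ evaluates to at most $1$.

For arbitrary $x$ we have $\sum_g\Phi_g\le B\sum_gd_g\le D$, so $v_t$ evaluates to at most $x+1$.

Suppose that $\sigma$ is a witness against $c$, and let $\tau=\sigma(v_0)$. Since $H-v_0$ is acyclic, $\sigma$ is bounded above by the evaluation of $H-v_0$ that starts from $\tau$. If $\tau=0$, then $\sigma=0$. If $\tau=1$, then $\sigma(v_K)\le1$, and $\inn_\sigma(v_0)\le\lambda=c(v_0)$ contradicts \eqref{wit}. If $\tau\ge2$, then $D\ge16K^3k$ gives
\[\inn_\sigma(v_0)\le\lambda(\tau+K)\le\lambda(K+2)(\tau-1)\le D(\tau-1),\]
which again contradicts \eqref{wit}.
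\end{proof}

For an arbitrary configuration $c$, let $\gamma_t$ be the number of chips on $v_t$ and on the chains of stage $t$. The next lemma shows that a stage with few chips lets the value grow.

\begin{lem}\label{grow}
Suppose that $\opt(C)\ge Kk$, $\gamma_t<K^2k$ and $1\le x\le K$. Then the evaluation of stage $t$ satisfies $\inn_\sigma(v_t)-c(v_t)>Dx$.
\end{lem}

\begin{proof}
We first show, by induction on the nodes, that $e(g)\ge-K$. The induction hypothesis gives $\ell_j\ge-3K$, and hence
\begin{equation}\label{range}
\ell_j-e_{j-1}\ge-4K .
\end{equation}
Summing \eqref{step} along the chain, we obtain
\[e(g)\ge-\frac{4KB\mu_g+\gamma_t}{d_g}\ge-\frac{16K^2\mu_g+K^2k}{32Kk\mu_g}\ge-K .\]

Let $R$ be the set of nodes $g$ whose chain holds at least $K\mu_g$ chips. Its price is less than $Kk$, so $o$ is false under $R$. We claim that for every false node $g$ the sequence $e_j$ is nondecreasing and ends at $x$.

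Such a node is not in $R$. By \eqref{range}, every numerator in \eqref{step} exceeds $-5K\mu_g>-d_g$, so the sequence is nondecreasing. Moreover, $\ell_j=x$ for at least $2K$ indices $j$. For an input this holds by definition. For a gate, one of the two pairs consists of false nodes, whose final excesses are $x$ by induction. Fewer than $K$ of these indices have $c(g_j)\ge\mu_g$. At each of the others the excess increases, unless it is already $x$. Since $x\le K$, the claim follows.

The claim and \eqref{gain} give $\Phi_o\ge(d_o-B\mu_o)x\ge(d_o-A)x$. Every vertex $v$ of the other chains has gain at least $-c(v)$. By \eqref{flow} and \eqref{param},
\[\inn_\sigma(v_t)-c(v_t)\ge(D+d_o-2A)x-\gamma_t\ge Dx+K^2k-\gamma_t>Dx.\qedhere\]
\end{proof}

\begin{lem}\label{no}
If $\opt(C)\ge Kk$, then $\mr(H)\ge K^3k/2$.
\end{lem}

\begin{proof}
Let $|c|<K^3k/2$. We construct a witness against $c$, starting with $\sigma(v_0)=1$. Given $x=\sigma(v_{t-1})$, evaluate the chains of stage $t$. Put $\sigma(v_t)=x+1$ if $\gamma_t<K^2k$, and $\sigma(v_t)=x$ otherwise. Thus every stage is entered with $1\le x\le K$.

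Condition \eqref{wit} holds at the evaluated vertices. In the first case it holds at $v_t$ by Lemma~\ref{grow}. In the second case \eqref{flow} gives
\[\inn_\sigma(v_t)-c(v_t)\ge(D-A)x-\gamma_t>D(x-1),\]
because $AK+\gamma_t\le K(A+K^2k)\le Kd_o<D$.

The second case occurs fewer than $K/2$ times, so $\sigma(v_K)>K/2$. Hence $\inn_\sigma(v_0)>\lambda K/2>c(v_0)$, and \eqref{wit} holds at $v_0$ too. By Lemma~\ref{criterion}, $c$ is not recurrent.
\end{proof}

\subsection{Hardness of approximating the minimum number of chips}

We can now prove the main result, which concerns the following problem.

\begin{center}
\begin{tabular}{|l|}
\hline
\textbf{MINREC problem}\\[2pt]
\textbf{Input:} A digraph $G$ on $n$ vertices, one of which is a global sink.\\
\textbf{Output:} The number $\mr(G)$.\\
\hline
\end{tabular}
\end{center}

\begin{theo}\label{main}
For every $0<\varepsilon<1/4$, it is NP-hard to approximate MINREC within $n^{1/4-\varepsilon}$, even on simple digraphs of maximum degree three with $\fas(G)=1$. On multi-digraphs with $n$ vertices and multiplicities written in unary, the same holds with the factor $n^{1/3-\varepsilon}$.
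\end{theo}

\begin{proof}
Take $C,K,k$ from Lemma~\ref{circuit}, construct $H$, and let $G$ be given by Lemma~\ref{degree}. By Lemmas~\ref{yes} and~\ref{no}, it is NP-hard to distinguish
\begin{equation}\label{gap}
\mr(G)\le8K^2k\qquad\text{from}\qquad\mr(G)\ge K^3k/4 .
\end{equation}
The ratio of these bounds is $K/32$. By \eqref{size}, $G$ has $n=O(K^{4+2\varepsilon})$ vertices. So $n^{1/4-\varepsilon}<K/32$ when $K_0$ is large enough. For multi-digraphs use $H$ itself, which has $O(K^{3+\varepsilon})$ vertices.
\end{proof}

Neither restriction on $G$ can be tightened. If $\fas(G)=0$, then $\mr(G)=0$, and a digraph of maximum degree two with a global sink is acyclic.

Eulerian digraphs behave quite differently. For an Eulerian digraph $G$ and a vertex $s$, let $\mr(G,s)$ be the value obtained after deleting the arcs that leave $s$. Computing it is the EMINREC problem of \cite{PP15}.

\begin{prop}
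EMINREC has a polynomial-time $O(\log n\log\log n)$-approximation. Conversely, a polynomial-time $\alpha(n)$-approximation for EMINREC on $2$-regular Eulerian digraphs implies the conclusion of Theorem~\ref{euler}.
\end{prop}

\begin{proof}
Perrot and Pham prove that $\mr(G,s)=\fas(G)-d(s)$, and that some minimum feedback arc set contains all arcs entering $s$ (the proof of Theorem 4, and Theorem 1, in the arXiv version of \cite{PP15}). Together these give $\mr(G,s)=\fas(G-s)$, so the algorithm of \cite{Sey95,ENSS98} applies. If $G$ is $2$-regular, adding $2$ to an $\alpha$-approximation of $\mr(G,s)$ gives an $\alpha$-approximation of $\fas(G)$.
\end{proof}

We finish with the game without a sink. For a strongly connected digraph $G'$, let $\mi(G')$ be the least number of chips of a configuration from which the game is infinite. The ring of Lemma~\ref{fasring} has the following counterpart.

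\begin{lem}\label{ring}
Let $G$ have $n\ge2$ vertices, a global sink, and in-degrees and out-degrees at most $2$. For every $T\ge1$ one can construct, in time polynomial in $n$ and $T$, a strongly connected simple digraph $G'$ of maximum degree three with $O(Tn)$ vertices such that
\[T\mr(G)\le\mi(G')\le T\mr(G)+10n .\]
\end{lem}

\begin{proof}
Round up the coordinates of $(4,\dots,4)\Delta^{-1}$ to obtain an integer vector $\tau$. By the degree bounds, all coordinates of $b=\tau\Delta$ lie in $\{3,4,5\}$. Choose $j$ with $|b|\le2^j<2|b|$.

Take copies $G_1,\dots,G_T$ of $G$, with sinks $s_1,\dots,s_T$ and indices modulo $T$. For each $i$, add a complete binary out-tree with $2^j$ exits, and an arc from $s_{i-1}$ to its root. Direct $b(v)$ exits to each non-sink vertex $v$ of $G_i$, and the other exits to $s_i$. Let $G'$ be the normalization of this strongly connected multi-digraph. We may analyze the game before normalization.

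Put a minimum recurrent configuration $c$ on each copy, and $2^j$ chips on one root. Firing that tree sends one chip along each exit. The corresponding copy now holds $c+b$. Its stabilization is recurrent and lies in the class of $c$, so it equals $c$. Thus all $2^j$ extra chips reach the sink of the copy and move on to the next root. This repeats forever, which proves the upper bound.

In an infinite game on a strongly connected multi-digraph, every vertex fires infinitely often \cite{BL92}. Follow such a game until every non-sink vertex of every copy has received at least two chips from its tree. Then stabilize each copy without firing the sinks or the trees. The firings inside a copy would remain legal if all the chips that it received had been present from the start. So the copy now holds the stabilization of a configuration that is at least $d$, and this is recurrent. The game therefore has at least $T\mr(G)$ chips.
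\end{proof}

\begin{theo}\label{infinite}
For every $0<\varepsilon<1/6$, it is NP-hard to approximate the least number of chips in an infinite game within $n^{1/6-\varepsilon}$, even on strongly connected simple digraphs of maximum degree three.
\end{theo}

\begin{proof}
Apply Lemma~\ref{ring} to the digraph $G$ of \eqref{gap}, with $T=\lceil|V(G)|/K^2\rceil$. Then $\mi(G')$ is at most $18TK^2k$ in the first case, and at least $TK^3k/4$ in the second. The ratio is $K/72$, while $G'$ has $O(K^{6+4\varepsilon})$ vertices.
\end{proof}

\section{Conclusion and perspectives}

On Eulerian digraphs, the relation between MINREC and MINFAS found by Perrot and Pham extends to an equivalence of approximation ratios. On general digraphs the two problems separate: MINREC is polynomially inapproximable even when one arc meets all cycles.

The optimal exponent remains open. In maximum degree three it lies between $1/4$ and $1$, unless $\mathrm{P}=\mathrm{NP}$. Our reduction spends chips in each of its $K$ stages to obtain a gap of order $K$, so the gap is smaller than the optimum of the positive instances. Since $\mr(G)\le n$ on these digraphs, no reduction with this feature can exceed the factor $\sqrt n$. It would be interesting to know whether the ratio $n^{1-\delta}$ can be achieved in polynomial time for some $\delta>0$.

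\begin{thebibliography}{99}\small
\bibitem{ABMP01} M. Alekhnovich, S. Buss, S. Moran and T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. \emph{J. Symbolic Logic} 66 (2001), 171--191.
\bibitem{BCX26} T. Bai, Y. Cao and M. Xiao. Feedback set problems on bounded-degree (planar) graphs. arXiv:2605.11407, 2026.
\bibitem{BHT22} K. B\'erczi, H. P. Hoang and L. T\'othm\'er\'esz. On approximating the rank of graph divisors. arXiv:2206.09662, 2022.
\bibitem{BL92} A. Bj\"orner and L. Lov\'asz. Chip-firing games on directed graphs. \emph{J. Algebraic Combin.} 1 (1992), 305--328.
\bibitem{DS04} I. Dinur and S. Safra. On the hardness of approximating label-cover. \emph{Inform. Process. Lett.} 89 (2004), 247--254.
\bibitem{DM26} C. Dubussy and M. Michalski. On the minimum number of chips allowing an infinite Chip-firing game. arXiv:2604.13949, 2026.
\bibitem{ENSS98} G. Even, J. Naor, B. Schieber and M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica} 20 (1998), 151--174.
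\bibitem{GUV09} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM} 56(4) (2009), Article 20.
\bibitem{HLMPPW08} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson. Chip-firing and rotor-routing on directed graphs. In \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008, 331--364.
\bibitem{KT15} V. Kiss and L. T\'othm\'er\'esz. Chip-firing games on Eulerian digraphs and NP-hardness of computing the rank of a divisor on a graph. \emph{Discrete Appl. Math.} 193 (2015), 48--56.
\bibitem{Mar13} D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. System Sci.} 79 (2013), 144--151.
\bibitem{OAI26} OpenAI. Constant-factor hardness of directed feedback vertex set. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PP15} K. Perrot and T. V. Pham. Feedback arc set problem and NP-hardness of minimum recurrent configuration problem of Chip-firing game on directed graphs. \emph{Ann. Comb.} 19 (2015), 373--396; arXiv:1303.3708.
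\bibitem{Sch78} T. J. Schaefer. The complexity of satisfiability problems. \emph{Proc. STOC} 1978, 216--226.
\bibitem{Sey95} P. D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15 (1995), 281--288.
\bibitem{Sho90} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54 (1990), 435--447.
\bibitem{Spe93} E. R. Speer. Asymmetric Abelian sandpile models. \emph{J. Stat. Phys.} 71 (1993), 61--74.
\bibitem{Uma99} C. Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. \emph{Proc. FOCS} 1999, 465--474.
\end{thebibliography}
\end{document}
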